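\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\nF}[1]{\lVert#1\rVert_{F}}
\newcommand{\nn}[1]{\lVert#1\rVert_{\star}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.}\enspace}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}
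\title{Learning curves of long LMS filters\\ without the independence assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The regressors of the least-mean-squares (LMS) filter are overlapping windows of one signal, but its learning curve is classically computed as if they were independent. We determine the true learning curve when the filter length tends to infinity and its product with the step size is fixed. The input is any linear process with summable coefficients and finite variance. In the limit, the frequencies decouple, and each follows a universal curve indexed by an explicit complex step size. This gives the convergence time of every mode up to absolute constants, and its exact rate for slow modes. The independence theory is not asymptotically exact, even for white input. For a first-order moving average with eigenvalue spread $\chi$, the error is halved in $O(\sqrt\chi)$ filter lengths, whereas independent regressors can require order $\chi$.
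\end{abstract}

\section{Introduction}

The LMS algorithm of \citet{WH60} is the basic method of adaptive filtering. It is a stochastic gradient recursion with constant step size $\mu$, whose regressor consists of the last $\ell$ samples of an input signal. Its learning curve is the mean squared error of the weights as a function of time. The classical formulas for this curve are derived under the \emph{independence assumption}, which treats successive regressors as independent vectors \citep{W76,HS81,FW85}. They predict that the mode associated with an eigenvalue $\lambda$ of the input covariance has a time constant of order at least $1/(\mu\lambda)$. The eigenvalue spread is therefore regarded as the limit on the speed of the algorithm.

Successive regressors share $\ell-1$ samples, so the assumption is false, and finding the learning curve without it is an old problem. Rigorous results are of two kinds. For fixed $\ell$ and small $\mu$, there are expansions that justify the independence theory to first order \citep{Mazo79,DM02}, and general moment bounds \citep{Durmus21}. For a given $\mu$, exact recursions for the moments are available \citep{FF86,DP95,Lara18}, but their size grows exponentially with $\ell$. Neither approach covers the usual operating regime, in which $\ell$ is large and $\mu\ell$ is of order one. This is the regime of fixed misadjustment, and it contains the normalized algorithm with a fixed step size.

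That regime has been studied through approximations. \citet{CW87} and \citet{B01,B03} replace the inner products of regressors by their means, which leads to a one-sided transform of the input autocovariance. Other approximate models are given by \citet{Slock93} and \citet{Rupp16}. Rigorous high-dimensional limits, such as that of \citet{Paq21}, rely on isotropy assumptions that exclude overlapping windows. To our knowledge, even the existence of a limiting learning curve has not been established.

We start from the analysis of sliding-window stochastic gradient algorithms by \citet{GS26}. They compare the current iterate with a delayed iterate, which is independent of the current window, and they split the error caused by the overlap into a bias and a centered term. Their window has fixed length and their step size vanishes, so both terms are negligible. Here the iterate moves by an amount of order one during a single window. We show that the bias can be summed exactly, at each frequency, into a change of step size. The comparison with a delayed iterate then gives the decay of the remaining dynamics, uniformly in this new step size. We also use the energy identity behind the robustness theory of \citet{HSK96}, and the counting of pairings developed for random Toeplitz matrices by \citet{HM05} and \citet{BDJ06}.

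Our main theorem gives the limit of the learning curve for $\mu=a/\ell$ and $0<a\sigma^2<2$, where $\sigma^2$ is the input power. It is an integral over frequencies of a universal function $\Phi(s,\kappa)$. Here $s$ is time measured in filter lengths, and $\kappa$ is an explicit complex function of the input spectrum. We prove that the time constant of $\Phi$ is of order $1/(1-|1-\kappa|^2)$, and that this expression is asymptotically exact for small $\kappa$. We deduce that overlapping windows can remove a square root of the eigenvalue spread from the convergence time.

Section~\ref{sec:framework} describes the model. Section~\ref{sec:results} contains the results and the comparison with independent regressors. They are proved in Appendix~\ref{app:proofs}, using the estimates of Appendices~\ref{app:det} and~\ref{app:moments}.

\section{Framework}\label{sec:framework}

\noindent\emph{Notation.}\enspace
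The Euclidean and Frobenius norms are $|\cdot|$ and $\nF{\cdot}$. The transpose and the adjoint of $A$ are $A^\top$ and $A^*$. For a $2\pi$-periodic function $f$, we abbreviate $(2\pi)^{-1}\int_{-\pi}^{\pi}f(\omega)\,d\omega$ to $\int f$. The Toeplitz matrix $T_\ell(f)$ has entries $\int f(\omega)e^{-\ii(i-i')\omega}$, for $0\le i,i'<\ell$.

\subsection{The recursion and its learning curve}

Given a real input $(u_t)_{t\in\Z}$, set $x_t=(u_t,\ldots,u_{t-\ell+1})^\top$. One observes $d_t=x_t^\top\theta^*+\eta_t$ and computes
\[
 \theta_t=\theta_{t-1}+\mu\,x_t\,(d_t-x_t^\top\theta_{t-1}),\qquad t\ge1 .
\]
The error $w_t=\theta_t-\theta^*$ satisfies
\begin{equation}\label{eq:error}
 w_t=(I-\mu x_tx_t^\top)\,w_{t-1}+\mu x_t\eta_t .
\end{equation}
The learning curve, given the input, is
\[
 L_\ell(s)=\E\bigl[\,|w_{\lfloor s\ell\rfloor}|^2\bigm|(u_t)_{t\in\Z}\bigr],\qquad s>0 .
\]
For $z\in\C$ and $0\le t\le n$, we write
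\begin{equation}\label{eq:M}
 y_t=\frac{x_t}{\sqrt\ell},\qquad Y_t=y_ty_t^\top,\qquad
 M_{n,t}(z)=(I-zY_n)\cdots(I-zY_{t+1}),
\end{equation}
with $M_{n,n}=I$ and $M_n=M_{n,0}$.

\subsection{Assumptions}

\begin{assumption}\label{ass:input}
The input is $u_t=\sum_{j\in\Z}b_j\xi_{t-j}$. The $\xi_t$ are independent and identically distributed, with mean zero and variance one, and the real coefficients satisfy $0<\sum_j|b_j|<\infty$.
\end{assumption}

This includes all stable ARMA processes with such innovations. We set $r(\tau)=\E[u_0u_\tau]$, $\sigma^2=r(0)$, $\|r\|_1=\sum_\tau|r(\tau)|$, and
\[
 S(\omega)=\sum_{\tau\in\Z}r(\tau)e^{\ii\tau\omega},\qquad
 S_+(\omega)=\sum_{\tau\ge1}r(\tau)e^{\ii\tau\omega}.
\]
The spectral density $S=\sigma^2+2\re S_+$ is nonnegative and may vanish.

\begin{assumption}\label{ass:init}
The step size is $\mu=a/\ell$, with $0<a\sigma^2<2$. The input, the noise and $w_0$ are mutually independent. The $\eta_t$ are independent and centered, with variance $v\ge0$. Finally, $\E[w_0w_0^\top]=T_\ell(q)/\ell$ for a continuous, even, nonnegative function $q$.
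\end{assumption}

The function $q$ is the spectrum of the initial error. The choice $q=1$ averages over all directions, and a narrow $q$ isolates the modes near one frequency.

\subsection{The effective step size}

Let $\D=\{\kappa\in\C:|1-\kappa|<1\}=\{\kappa\neq0:\re(1/\kappa)>1/2\}$. We define
\begin{equation}\label{eq:kappa}
 \kappa(\omega)=\frac{aS(\omega)}{1+aS_+(\omega)},\qquad
 \Gamma(\kappa)=1-|1-\kappa|^2 .
\end{equation}
Since $\re(1+aS_+)=1-a\sigma^2/2+aS/2$, we have $\kappa(\omega)\in\D$ if $S(\omega)>0$, and $\kappa(\omega)=0$ otherwise. The same identity gives
\begin{equation}\label{eq:Gamma}
 \Gamma(\kappa(\omega))=\frac{a(2-a\sigma^2)S(\omega)}{|1+aS_+(\omega)|^2},\qquad
 |\kappa(\omega)|\le\frac{2aS(\omega)}{2-a\sigma^2}.
\end{equation}
The denominator in \eqref{eq:kappa} comes from the mean of the inner products $\mu x_t^\top x_{t-\tau}$, $\tau\ge1$. It is the factor found heuristically by \citet{CW87} and \citet{B01}.

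\section{Asymptotic results}\label{sec:results}

\subsection{The limiting learning curve}

We call \emph{binary white input} the case where the $u_t$ are independent uniform signs.

\begin{theorem}\label{th:limit}
For binary white input, $s\ge0$ and $\kappa\in\D\cup\{0\}$, the limit
\begin{equation}\label{eq:Phi}
 \Phi(s,\kappa)=\lim_{\ell\to\infty}\frac1\ell\,\E\nF{M_{\lfloor s\ell\rfloor}(\kappa)}^2\in[0,1]
\end{equation}
exists. Under Assumptions~\ref{ass:input} and~\ref{ass:init}, for every $s>0$,
\begin{equation}\label{eq:main}
 L_\ell(s)\xrightarrow[\ell\to\infty]{}
 \int q(\omega)\,\Phi(s,\kappa(\omega))
 +\frac{av}{2-a\sigma^2}\left(1-\int\Phi(s,\kappa(\omega))\right)
\end{equation}
in probability.
\end{theorem}

Thus each frequency evolves as a filter with white input and complex step size $\kappa(\omega)/\ell$. No error is transferred between frequencies, and the law of the innovations plays no role. Near $\kappa=0$, the function $\Phi(s,\cdot)$ is a convergent power series in $\kappa$ and $\bar\kappa$, whose coefficients are sums of volumes of polytopes (Lemma~\ref{lem:series}). It is determined on the rest of $\D$ by analytic continuation.

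The next theorem describes this function.

\begin{theorem}\label{th:Phi}
There are absolute constants $c,C>0$ such that the following holds for all $\kappa\in\D$ and $s\ge0$, with $\Gamma=\Gamma(\kappa)$.
\begin{enumerate}[label=(\roman*)]
\item The function $\Phi(\cdot,\kappa)$ is nonincreasing, and
\[
 \max\{1-\Gamma s,\,(1-\Gamma)^s\}\le\Phi(s,\kappa)\le C\exp\bigl(-c(\Gamma s)^{1/4}\bigr).
\]
\item $|\Phi(s,\kappa)-e^{-\Gamma s}|\le40|\kappa|$.
\item For fixed $s$ and $\kappa\to0$,
\[
 \Phi(s,\kappa)=e^{-\Gamma s}-8J(s)(\re\kappa)^3+O(|\kappa|^4),\qquad
 J(s)=\int_0^{\min(s,1)}(s-x)\,x\,(1-x)\,dx .
\]
\end{enumerate}
\end{theorem}

By (i), the number of iterations needed to halve the error at frequency $\omega$ is, up to absolute constants,
\[
 \frac{\ell\,|1+aS_+(\omega)|^2}{a(2-a\sigma^2)\,S(\omega)} .
\]
By (ii) and \eqref{eq:Gamma}, the modes for which $aS(\omega)$ is small compared with $2-a\sigma^2$ follow the exponential $e^{-\Gamma s}$, with an error that is small uniformly in time. These are the modes that slow down the algorithm when the eigenvalue spread is large.

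\subsection{Comparison with independent regressors}

Take $v=0$. Let $L_\ell^{\mathrm{ind}}(s)$ be the value of $\E|w_{\lfloor s\ell\rfloor}|^2$ when the regressors in \eqref{eq:error} are replaced by independent copies of $x_0$. Let $L(s)$ denote the limit in \eqref{eq:main}.

\begin{proposition}\label{prop:compare}
Suppose that Assumptions~\ref{ass:input} and~\ref{ass:init} hold, with $v=0$ and $\int q=1$.
\begin{enumerate}[label=(\roman*)]
\item If $u_t=\xi_t$ and $\E[\xi_0^4]<\infty$, then $L_\ell^{\mathrm{ind}}(s)\to e^{-a(2-a)s}$, whereas
\[
 L(s)=e^{-a(2-a)s}-8J(s)a^3+O(a^4)\qquad\text{as }a\to0 .
\]
\item Let $u_t=b_0\xi_t+b_1\xi_{t-1}$, with $\sigma^2=1$ and $0<b_0b_1<1/2$, and let $\chi=\max S/\min S$. For
\[
 a=\frac{2(1+\chi)}{(1+\sqrt\chi)^2},\qquad\text{we have}\qquad
 \Gamma(\kappa(\omega))=\frac{4\sqrt\chi}{(1+\sqrt\chi)^2}\quad\text{for every }\omega,
\]
and $L(s)\le C\exp(-c(s/\sqrt\chi)^{1/4})$ for every $q$. In contrast, if $q$ is supported on $\{S\le2\min S\}$, then $\liminf_\ell L_\ell^{\mathrm{ind}}(s)\ge e^{-16s/\chi}$ for every $a\in(0,2)$.
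\end{enumerate}
\end{proposition}

Part (i) shows that the independence theory does not become exact for long filters, even when the input is white. In part (ii), it misses the convergence time by a factor of order $\sqrt\chi$.

\begin{remark}
The number $1-\kappa(\omega)$ is the Fourier symbol of successive over-relaxation for the Toeplitz operator with symbol $S$; see \citet{LT88}. The step size in (ii) is the optimal relaxation parameter of \citet{Young54}. The algebraic relation between row-action methods and relaxation is classical \citep{BE79}. Proposition~\ref{prop:compare} shows that the resulting acceleration survives in a single pass through random overlapping windows.
\end{remark}

\subsection{The normalized algorithm}

\begin{proposition}\label{prop:nlms}
The convergence \eqref{eq:main} also holds when $\mu$ is replaced by $\mu_t=a\sigma^2/(1+|x_t|^2)$. If $v=0$, it then holds in $L^1$.
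\end{proposition}

\section*{Conclusion}

We have identified the learning curve of long LMS and normalized LMS filters with overlapping windows, for every step size with $0<\mu\ell\sigma^2<2$. The overlap replaces the step $aS(\omega)$ of each mode by $aS(\omega)/(1+aS_+(\omega))$, and it also changes the curve for white input.

Some questions are left. We have no closed form for $\Phi$, and we do not expect the exponent $1/4$ in Theorem~\ref{th:Phi} to be optimal. Our limit is taken at a fixed number of filter lengths, so it says nothing about the moments of $w_t$ as $t\to\infty$ at fixed $\ell$. A deterministic initial error is also outside Assumption~\ref{ass:init}.

\appendix

\section{Proofs of the main results}\label{app:proofs}

We use Vitali's theorem in the following form. A uniformly bounded sequence of holomorphic functions on a connected open subset of $\C^2$, which converges on a dense subset of some nonempty open set, converges everywhere to a holomorphic function.

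\subsection{Proof of Theorem~\ref{th:limit}}

The case $s=0$ of \eqref{eq:Phi} is trivial. Fix $s>0$ and put $n=\lfloor s\ell\rfloor$. The sequence $(u_t^2)$ is stationary, ergodic and integrable. The ergodic theorem therefore gives $\max_{k\le n+\ell}|\sum_{j=1}^k(u_j^2-\sigma^2)|=o(\ell)$ almost surely. By stationarity,
\begin{equation}\label{eq:energy}
 \max_{1\le t\le n}\bigl||y_t|^2-\sigma^2\bigr|\longrightarrow0\quad\text{in probability}.
\end{equation}
For $\delta>0$, let $\Omega_\ell$ be the event $\max_{1\le t\le n}|y_t|^2\le\sigma^2+\delta$, and let
\[
 \Delta_\delta=\{z\ne0:\re(1/z)>\sigma^2/2+\delta\}.
\]
This is an open disc with $0$ on its boundary, and it contains $a$ if $\delta$ is small. On $\Omega_\ell$, Lemma~\ref{lem:det} applies to every $z\in\Delta_\delta$. We extend \eqref{eq:kappa} by
\begin{equation}\label{eq:kappaz}
 \kappa(z,\omega)=\frac{zS(\omega)}{1+zS_+(\omega)} .
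\end{equation}
If $z\in\Delta_\delta$ and $S(\omega)>0$, then $\re(1/z+S_+(\omega))>S(\omega)/2$, so $\kappa(z,\omega)\in\D$.

For $\tau\in\Z$, let $Q_\tau=T_\ell(e^{\ii\tau\omega})$ and
\[
 F_\ell(z,z')=\frac1\ell\tr\bigl(M_n(z)^\top M_n(z')\,Q_\tau\bigr).
\]
This is a polynomial in $(z,z')$. On $\Omega_\ell$, it is bounded by one on $\Delta_\delta^2$. In the first three steps, we assume that $b$ is finitely supported and that $\xi_0$ is bounded.

\step{Small step sizes}
We claim that there is $\varepsilon>0$, independent of $\delta$, such that
\begin{equation}\label{eq:small}
 F_\ell(z,z')\longrightarrow\int e^{-\ii\tau\omega}\,\varphi_s\bigl(\kappa(z,\omega),\kappa(z',-\omega)\bigr)
 \quad\text{in probability}
\end{equation}
for $z,z'\in\Delta_\delta$ with $|z|,|z'|<\varepsilon$. Here $\varphi_s$ is the power series of Lemma~\ref{lem:series}.

Let $B_k(z)$ be the Taylor polynomial of degree $k$ of $M_n(z)$. By \eqref{eq:remainder}, on $\Omega_\ell$,
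\[
 \nF{M_n(z)-B_k(z)}^2\le\delta^{-1}|z|^{2k}\sum_{t=1}^n\tr\bigl(A_k(t-1)^\top Y_tA_k(t-1)\bigr).
\]
The last sum is nonnegative. It is a sum of traces of products of $2k+1$ matrices $Y_{t_j}$, whose times first increase and then decrease. Lemma~\ref{lem:count}(ii) gives
\[
 \limsup_{\ell\to\infty}\frac1\ell\,\E\bigl[\mathbf 1_{\Omega_\ell}\nF{M_n(z)-B_k(z)}^2\bigr]
 \le\delta^{-1}|z|^{2k}\bigl(e(1+5s)\|r\|_1\bigr)^{2k+1}.
\]
For small $\varepsilon$, this tends to zero as $k\to\infty$. By Lemma~\ref{lem:series}, $\ell^{-1}\tr(B_k(z)^\top B_k(z')Q_\tau)$ converges in probability to a partial sum of the series \eqref{eq:resum}. The Cauchy--Schwarz inequality and the bound $\nF{M_n}^2\le\ell$ on $\Omega_\ell$ now give \eqref{eq:small}, by letting first $\ell$ and then $k$ tend to infinity.

\step{Construction of $\Phi$}
Take binary white input and $\tau=0$. Then $|y_t|=1$ and $\kappa(z,\omega)=z$. The polynomials $F_\ell$ are bounded by one on $\D^2$, for every realization. By \eqref{eq:small}, applied for all $\delta>0$, the functions $\E F_\ell$ converge to $\varphi_s$ at the points of $\D^2$ near the origin. By Vitali's theorem, they converge on $\D^2$ to a holomorphic function $\Psi_s$, with $|\Psi_s|\le1$.

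Since $M_n(\bar\kappa)$ is the complex conjugate of $M_n(\kappa)$, the limit \eqref{eq:Phi} exists and
\[
 \Phi(s,\kappa)=\Psi_s(\kappa,\bar\kappa)=\Phi(s,\bar\kappa).
\]
We set $\Psi_s(0,0)=1$, which agrees with \eqref{eq:Phi}. Because $\Psi_s=\varphi_s$ near the origin, $\Phi(s,\cdot)$ is continuous on $\D\cup\{0\}$.

\step{Analytic continuation}
For a general finitely supported $b$, set
\[
 G(z,z')=\int e^{-\ii\tau\omega}\,\Psi_s\bigl(\kappa(z,\omega),\kappa(z',-\omega)\bigr).
\]
For each $\omega$, the integrand is holomorphic on $\Delta_\delta^2$ and bounded by one. Hence $G$ is holomorphic on $\Delta_\delta^2$. Near the origin, it equals the limit in \eqref{eq:small}.

The random holomorphic functions $\mathbf 1_{\Omega_\ell}(F_\ell-G)$ are thus bounded by two, and they tend to zero in probability at each point of a nonempty open set. Every subsequence has a further subsequence along which they tend to zero almost surely on a countable dense subset of that set. By Vitali's theorem and the identity theorem, they then tend to zero on all of $\Delta_\delta^2$. Therefore $F_\ell(a,a)\to G(a,a)$ in probability.

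We have $\kappa(a,-\omega)=\overline{\kappa(\omega)}$, and $\Phi(s,\kappa(\omega))$ is even in $\omega$. By linearity,
\begin{equation}\label{eq:trace}
 \frac1\ell\tr\bigl(M_n(a)^\top M_n(a)\,T_\ell(q)\bigr)\longrightarrow\int q(\omega)\,\Phi(s,\kappa(\omega))
 \quad\text{in probability}
\end{equation}
for trigonometric polynomials $q$. On $\Omega_\ell$, the left side is bounded by $\sup|q|$ in absolute value. Uniform approximation extends \eqref{eq:trace} to continuous $q$.

\step{General inputs}
Let $u^{(m)}$ be obtained from $u$ by keeping the coefficients $b_j$ with $|j|\le m$, and by replacing $\xi_t$ with the standardized version of $\xi_t\mathbf 1_{\{|\xi_t|\le m\}}$. Then $\E(u_0-u_0^{(m)})^2\to0$, and the corresponding functions $\kappa^{(m)}$ converge uniformly to $\kappa$.

Choose $\delta$ with $\sigma^2+2\delta<2/a$. For large $m$, by \eqref{eq:energy}, both inputs satisfy the hypothesis of Lemma~\ref{lem:det} with $z=a$, on an event whose probability tends to one. On that event, \eqref{eq:lipschitz} bounds $\ell^{-1}\nF{M_n(a)-M_n^{(m)}(a)}^2$ by a random variable with mean at most $4\delta^{-1}s\,\E(u_0-u_0^{(m)})^2$. We let $\ell\to\infty$ and then $m\to\infty$. The continuity of $\Phi(s,\cdot)$ and dominated convergence give \eqref{eq:trace} under Assumption~\ref{ass:input}.

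\step{The noise term}
By \eqref{eq:error} and Assumption~\ref{ass:init},
\[
 L_\ell(s)=\frac1\ell\tr\bigl(M_n(a)^\top M_n(a)T_\ell(q)\bigr)+\frac{va^2}{\ell}\sum_{t=1}^n|M_{n,t}(a)y_t|^2 .
\]
The trace of \eqref{eq:left} reads
\[
 \sum_{t=1}^na\,(2-a|y_t|^2)\,|M_{n,t}(a)y_t|^2=\ell-\nF{M_n(a)}^2 .
\]
Together with \eqref{eq:energy} and \eqref{eq:trace} for $q=1$, this proves \eqref{eq:main}.\qed

\subsection{Proof of Theorem~\ref{th:Phi}}

We use binary white input, fix $\kappa\in\D$, and omit $\kappa$ from $M_t(\kappa)$ and $\Phi(s,\kappa)$. Note that $0<\Gamma\le\min(1,2|\kappa|)$ and $|\kappa|\le2$. Let $f_t=\ell^{-1}\E\nF{M_t}^2$.

\step{Lower bounds}
Since $|y_t|=1$, the matrices $M_t$ are contractions, and \eqref{eq:right} gives
\begin{equation}\label{eq:loss}
 f_{t-1}-f_t=\frac\Gamma\ell\,\E|M_{t-1}^\top y_t|^2\in[0,\Gamma/\ell].
\end{equation}
Hence $\Phi$ is nonincreasing and $\Phi(s)\ge1-\Gamma s$. Moreover, $|\det M_t|^2=(1-\Gamma)^t$. The inequality of arithmetic and geometric means gives $f_t\ge(1-\Gamma)^{t/\ell}$, so $\Phi(s)\ge(1-\Gamma)^s$.

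\step{Comparison with a delayed iterate}
Fix an integer $j\ge0$ and set $W=M_{j\ell}$. Consider the times $j\ell<t\le(j+2)\ell$. Let $X$ and $E$ be the $2\ell\times\ell$ matrices with rows $y_t^\top$ and $y_t^\top M_{t-1}$. Let $X_2$ and $E_2$ be the same matrices with their first $\ell$ rows replaced by zero. Let $K$ be the strictly lower triangular part of $XX^\top$. From
\[
 M_{t-1}=W-\kappa\sum_{j\ell<t'<t}y_{t'}y_{t'}^\top M_{t'-1},
\]
we obtain $(I+\kappa K)E=XW$.

For random matrices, write $\langle A,A'\rangle=\ell^{-1}\E\tr(A^*A')$ and $\nn A^2=\langle A,A\rangle$. By \eqref{eq:loss},
\begin{equation}\label{eq:blocks}
 \Gamma\nn E^2=f_{j\ell}-f_{(j+2)\ell},\qquad
 \Gamma\nn{E_2}^2=f_{(j+1)\ell}-f_{(j+2)\ell},\qquad \nn E^2\le2 .
\end{equation}
Set $V=X_2W$. The windows appearing in $X_2$ contain only samples later than $j\ell$. They are therefore independent of the delayed iterate $W$. Since $\E Y_t=I/\ell$, we have $\nn V^2=f_{j\ell}$. Also $\langle V,XW\rangle=\nn V^2$. Consequently,
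\begin{equation}\label{eq:delay}
 f_{j\ell}=\langle V,E_2\rangle+\kappa\,\langle K^\top V,E\rangle .
\end{equation}

To bound the last term, note that $\nn{K^\top V}^2=\ell^{-1}\E\tr(BWW^*)$, where
\[
 B=X_2^\top KK^\top X_2
 =\sum_{(j+1)\ell<t,t'\le(j+2)\ell}\ \ \sum_{j\ell<t''<\min(t,t')}Y_tY_{t''}Y_{t'}\succeq0 .
\]
Let $p\ge1$ be an integer. By stationarity and Lemma~\ref{lem:count}(i), with $s=2$ and $N=3p$, we have $\limsup_\ell\ell^{-1}\E\tr B^p\le(3p)!\,3^{3p}$. Since $0\preceq WW^*\preceq I$, H\"older's inequality for traces and expectations gives
\begin{equation}\label{eq:holder}
 \limsup_{\ell\to\infty}\nn{K^\top V}^2\le\bigl((3p)!\,3^{3p}\bigr)^{1/p}\,\Phi(j)^{1-1/p}.
\end{equation}
For $p=1$, the right side is $162$. In general, it is at most $(9p)^3\Phi(j)^{1-1/p}$.

\step{Proof of the upper bound in (i)}
Suppose that $\Phi(j)>0$. Let $h=2+\log(1/\Phi(j))$ and $p=\lceil h-1\rceil$. Then $p\le h$ and $\Phi(j)^{-1/p}\le e$. By \eqref{eq:delay},
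\[
 f_{j\ell}\le\bigl(f_{j\ell}^{1/2}+2\nn{K^\top V}\bigr)\nn E .
\]
Letting $\ell\to\infty$ and using \eqref{eq:blocks} and \eqref{eq:holder}, we find an absolute constant $c_0>0$ such that
\[
 \Phi(j)-\Phi(j+2)\ge c_0\,\Gamma\,\Phi(j)/h^3 .
\]
As long as they are finite, the numbers $h_k=2+\log(1/\Phi(2k))$ thus satisfy $h_{k+1}\ge h_k+c_0\Gamma/h_k^3$. Hence $h_{k+1}^4\ge h_k^4+4c_0\Gamma$, and
\[
 \Phi(2k)\le e^2\exp\bigl(-(4c_0\Gamma k)^{1/4}\bigr).
\]
Monotonicity and $\Gamma\le1$ extend the bound to all $s$, with other absolute constants.

\step{Proof of (ii)}
By \eqref{eq:blocks}, \eqref{eq:delay} and \eqref{eq:holder} with $p=1$, we have $\re\langle V,E_2\rangle\ge\Phi(j)-18|\kappa|-o(1)$. Therefore
\[
 \nn{E_2}^2\ge2\re\langle V,E_2\rangle-\nn V^2\ge\Phi(j)-36|\kappa|-o(1).
\]
Since $\Phi(j)\ge\Phi(j+1)$, \eqref{eq:blocks} yields $\Phi(j+2)\le(1-\Gamma)\Phi(j+1)+36\Gamma|\kappa|$. By induction, $\Phi(k)\le(1-\Gamma)^{k-1}+36|\kappa|$ for integers $k\ge1$. It follows that
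\[
 \Phi(s)\le e^{-\Gamma\max(s-2,0)}+36|\kappa|\le e^{-\Gamma s}+2\Gamma+36|\kappa|\le e^{-\Gamma s}+40|\kappa| .
\]
For the other direction, we show that $e^{-\Gamma s}-(1-\Gamma)^s\le\Gamma$. This is clear if $\Gamma=1$. Otherwise, put $x=(1-\Gamma)^s$ and $\beta=-\Gamma/\log(1-\Gamma)\in[1-\Gamma,1]$. Then $e^{-\Gamma s}-x=x^\beta-x\le1-\beta\le\Gamma$. With the lower bound in (i), this gives $\Phi(s)\ge e^{-\Gamma s}-2|\kappa|$.

\step{Proof of (iii)}
Near zero, $\Phi(s)=\varphi_s(\kappa,\bar\kappa)$. We list the permutations without links for $N=k+k'\le3$, using the definitions in the proof of Lemma~\ref{lem:series}.

For the identity, all $i_j$ are equal and the times are subject only to their ordering. Its volume is $s^N/(k!\,k'!)$. These terms form the expansion of $e^{-(\kappa+\bar\kappa)s}$.

For $N=2$, the transposition has no link only if $k=k'=1$. It imposes $t_1=t_2$ and has volume $s$.

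For $N=3$, a transposition identifies two times. If $\{k,k'\}=\{1,2\}$, two transpositions have no link, and each has volume $s^2/2$. If $\{k,k'\}=\{0,3\}$, the only transposition without a link imposes $t_1=t_3$ and has volume zero.

The transpositions therefore contribute $|\kappa|^2s-(\kappa+\bar\kappa)|\kappa|^2s^2$. Together with the identity, they give the expansion to order three of $e^{-(\kappa+\bar\kappa)s+|\kappa|^2s}=e^{-\Gamma s}$.

The cycle $j\mapsto j+1$ on three elements always has a link. The cycle $j\mapsto j-1$ has none. With indices modulo three, its equations say that $t_j+i_{j+1}$ takes a common value $\zeta$. The change of variables from $(i_0,\rho_1,\rho_2,\rho_3)$ to $(t_1,t_2,t_3,\zeta)$ is a linear bijection of $\Z^4$, so it preserves volume. Integrating over $\zeta$ gives the symmetric function $(1-\max_jt_j+\min_jt_j)_+$, whose integral over $0<t_1<t_2<t_3<s$ is $J(s)$. The volume is therefore $6J(s)/(k!\,k'!)$. These terms sum to $-J(s)(\kappa+\bar\kappa)^3$, which proves (iii).\qed

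\subsection{Proofs of Propositions~\ref{prop:compare} and~\ref{prop:nlms}}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
For white input, $\kappa(\omega)=a$, so the expansion of $L(s)$ is Theorem~\ref{th:Phi}(iii). The limit for independent regressors follows from
\[
 \E(I-\mu x_0x_0^\top)^2=\bigl(1-2\mu+\mu^2(\ell-1+\E[\xi_0^4])\bigr)I .
\]

For (ii), put $\varrho=b_0b_1=(\chi-1)/(2(\chi+1))$. Then $S=1+2\varrho\cos\omega$ and
\[
 |1+aS_+|^2=aS+1-a+a^2\varrho^2 .
\]
For the stated $a$, both $a-1$ and $a^2\varrho^2$ equal $(\sqrt\chi-1)^2/(\sqrt\chi+1)^2$. By \eqref{eq:Gamma}, $\Gamma(\kappa(\omega))=2-a=4\sqrt\chi/(1+\sqrt\chi)^2\ge1/\sqrt\chi$. Theorem~\ref{th:Phi}(i) gives the bound on $L(s)$.

For independent regressors, Jensen's inequality conditionally on $w_0$ gives
\[
 L_\ell^{\mathrm{ind}}(s)\ge\frac1\ell\tr\Bigl(\bigl(I-\mu T_\ell(S)\bigr)^{2\lfloor s\ell\rfloor}\,T_\ell(q)\Bigr).
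\]
Since $T_\ell(S)$ is tridiagonal, $\ell^{-1}\tr(T_\ell(S)^kT_\ell(q))\to\int S^kq$ for every $k$. Its spectrum lies in $[0,2]$, where $(1-\mu x)^{2\lfloor s\ell\rfloor}$ converges uniformly to $e^{-2asx}$. By polynomial approximation, the right side tends to $\int q\,e^{-2asS}$. On the support of $q$, we have $S\le4/(1+\chi)$, so $2aS\le16/\chi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nlms}]
The normalized recursion has factors $I-ay_t'y_t'^\top$, where $y_t'=(\ell\mu_t/a)^{1/2}y_t$ satisfies $|y_t'|^2\le\sigma^2$. By \eqref{eq:energy}, $\ell\mu_t\to a$ in probability, uniformly in $t\le n$. Hence $\sum_{t\le n}|y_t-y_t'|^2=o(\ell)$ in probability, and \eqref{eq:lipschitz} transfers \eqref{eq:trace} to the normalized products $M'$. The noise term equals $va\sum_t\mu_t|M'_{n,t}y_t'|^2$, and it is treated with \eqref{eq:left} as before. If $v=0$, the learning curve is bounded by $\sup q$, which gives convergence in $L^1$.
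\end{proof}

\section{Deterministic estimates}\label{app:det}

In this appendix, $y_1,\ldots,y_n$ are arbitrary vectors of $\R^\ell$, and $Y_t$ and $M_{n,t}$ are defined from them as in \eqref{eq:M}. We put $A_0(t)=I$ and
\[
 A_k(t)=\sum_{t\ge t_k>\cdots>t_1\ge1}Y_{t_k}\cdots Y_{t_1},
 \qquad\text{so that}\qquad M_t(z)=\sum_{k\ge0}(-z)^kA_k(t).
\]

\begin{lemma}\label{lem:det}
Let $z\in\C$ and $c_t=2\re z-|z|^2|y_t|^2$. Then
\begin{align}
 I-M_nM_n^*&=\sum_{t=1}^nc_t\,M_{n,t}Y_tM_{n,t}^*,\label{eq:left}\\
 I-M_n^*M_n&=\sum_{t=1}^nc_t\,M_{t-1}^*Y_tM_{t-1}.\label{eq:right}
\end{align}
Suppose that $z\ne0$ and that $|y_t|^2\le2\re(1/z)-\delta$ for all $t$, with $\delta>0$. Then all $M_{t,t'}$ are contractions, and for every $k\ge0$,
\begin{equation}\label{eq:remainder}
 \Bigl\lVert M_n-\sum_{j\le k}(-z)^jA_j(n)\Bigr\rVert_F^2
 \le\delta^{-1}|z|^{2k}\sum_{t=1}^n|A_k(t-1)^\top y_t|^2 .
\end{equation}
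If $y_1',\ldots,y_n'$ satisfy the same hypothesis and have product $M_n'$, then
\begin{equation}\label{eq:lipschitz}
 \nF{M_n-M_n'}^2\le4\delta^{-1}\sum_{t=1}^n|y_t-y_t'|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $P_t=I-zY_t$ satisfies $P_tP_t^*=P_t^*P_t=I-c_tY_t$. Telescoping gives \eqref{eq:left} and \eqref{eq:right}.

Under the hypothesis, $c_t\ge\delta|z|^2$, so $P_t$ is a contraction. By \eqref{eq:left}, the matrix with columns $zM_{n,t}y_t$ has operator norm at most $\delta^{-1/2}$. By \eqref{eq:right}, so does the matrix with rows $zy_t^\top M_{t-1}$. Thus, for all $g_1,\ldots,g_n\in\C^\ell$,
\begin{equation}\label{eq:Hinf}
 \max\Bigl\{\Bigl\lVert\sum_tzM_{n,t}y_tg_t^\top\Bigr\rVert_F^2,\
 \Bigl\lVert\sum_tzg_ty_t^\top M_{t-1}\Bigr\rVert_F^2\Bigr\}\le\delta^{-1}\sum_t|g_t|^2 .
\end{equation}

Let $R_t=M_t-\sum_{j\le k}(-z)^jA_j(t)$. The relation $A_j(t)=A_j(t-1)+Y_tA_{j-1}(t-1)$ gives
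\[
 R_t=P_tR_{t-1}-z(-z)^kY_tA_k(t-1),\qquad R_0=0 .
\]
Hence $R_n=-(-z)^k\sum_tzM_{n,t}y_t\,y_t^\top A_k(t-1)$, and \eqref{eq:remainder} follows from \eqref{eq:Hinf}.

Finally,
\[
 M_n-M_n'=-\sum_{t=1}^nzM_{n,t}\bigl(y_t(y_t-y_t')^\top+(y_t-y_t')y_t'^\top\bigr)M_{t-1}' .
\]
We apply the first bound in \eqref{eq:Hinf} to the first term, and the second bound, for the primed sequence, to the second term. Since the remaining factors are contractions, this proves \eqref{eq:lipschitz}.
\end{proof}

\section{Moments of products of overlapping windows}\label{app:moments}

Throughout this appendix, Assumption~\ref{ass:input} holds, $b$ is finitely supported, and $\xi_0$ is bounded. We fix $s>0$ and $\tau\in\Z$, and set $n=\lfloor s\ell\rfloor$ and $Q_\tau=T_\ell(e^{\ii\tau\omega})$.

\begin{lemma}\label{lem:count}
Fix $N\ge1$. For each $\ell$, let $\mathcal T\subset\{1,\ldots,n\}^N$ be a deterministic set, and let
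\[
 U=\frac1\ell\sum_{(t_1,\ldots,t_N)\in\mathcal T}\tr(Y_{t_1}\cdots Y_{t_N}Q_\tau).
\]
\begin{enumerate}[label=(\roman*)]
\item We have $\Var U\to0$ and $\limsup_\ell|\E U|\le N!\,\bigl((1+s)\|r\|_1\bigr)^N$.
\item If $\sum_{j=1}^N|t_{j+1}-t_j|\le2n$ on $\mathcal T$, with $t_{N+1}=t_1$, then
$\limsup_\ell|\E U|\le\bigl(e(1+5s)\|r\|_1\bigr)^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the trace gives
\[
 U=\ell^{-N-1}\sum\prod_{j=1}^Nu_{\lambda_j}u_{\rho_j},\qquad
 \lambda_j=t_j-i_{j-1},\quad\rho_j=t_j-i_j .
\]
The sum runs over $(t_j)\in\mathcal T$ and $i_0,\ldots,i_N\in\{0,\ldots,\ell-1\}$ with $i_N-i_0=\tau$. We call the $\lambda_j$ left indices and the $\rho_j$ right indices. They lie in $(-\ell,n]$ and satisfy
\begin{equation}\label{eq:relation}
 \sum_j\lambda_j-\sum_j\rho_j=\tau .
\end{equation}
Together with $i_0$, they determine all the variables, through
\begin{equation}\label{eq:recover}
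 t_j=\lambda_j+i_{j-1},\qquad i_j=t_j-\rho_j .
\end{equation}

\step{Reduction to permutations}
Expand each $u$ in the innovations, and fix the $2N$ shifts, for which there are finitely many choices. Partition the $2N$ indices according to the innovation that they select. A term has mean zero unless every block has at least two elements. A partition with $p$ blocks occurs in $O(\ell^{p+1})$ terms, since a term is determined by $i_0$ and one value per block. Partitions with $p<N$ therefore contribute $O(1/\ell)$.

Consider a partition into pairs. If some pair consists of two left indices or of two right indices, then \eqref{eq:relation} determines its value from the others, and the contribution is again $O(1/\ell)$. The remaining pairings match $\rho_j$ with $\lambda_{\pi(j)}$, for a permutation $\pi$ of $\{1,\ldots,N\}$. Allowing distinct pairs to select the same innovation changes the sum by $O(1/\ell)$.

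Put $\tau_j=\lambda_{\pi(j)}-\rho_j$. Summing over the shifts gives the weight $r(\tau_j)$ to the $j$th pair, and \eqref{eq:relation} becomes $\sum_j\tau_j=\tau$. Thus
\begin{equation}\label{eq:wick}
 \E U=\sum_\pi\ \sum_{\tau_1+\cdots+\tau_N=\tau}\
 \frac{\nu(\pi;\tau_1,\ldots,\tau_N)}{\ell^{N+1}}\prod_{j=1}^Nr(\tau_j)+O(1/\ell).
\end{equation}
Here $\nu$ counts the points $(i_0,\rho_1,\ldots,\rho_N)\in\Z^{N+1}$ for which \eqref{eq:recover}, with $\lambda_{\pi(j)}=\rho_j+\tau_j$, gives $(t_j)\in\mathcal T$ and $0\le i_j<\ell$ for $0\le j\le N$. Since $\nu\le\ell(n+\ell)^N$, the bound in (i) follows.

\step{Variance}
Expand $\Var U$ as a sum of covariances, with normalization $\ell^{-2N-2}$, and partition the $4N$ indices in the same way. A covariance vanishes unless all blocks have at least two elements and some block meets both traces. There are $O(\ell^{2N+1})$ terms with fewer than $2N$ blocks. If there are $2N$ blocks, then some pair has exactly one index in the first trace. The relation \eqref{eq:relation} for that trace determines its value from the others, which again leaves $O(\ell^{2N+1})$ terms. Hence $\Var U=O(1/\ell)$.

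\step{Proof of (ii)}
Define the permutation $\psi(j)=\pi^{-1}(j+1)$, with indices modulo $N$. For $j<N$,
\begin{equation}\label{eq:increment}
 t_{j+1}-t_j=\lambda_{j+1}-\rho_j=\rho_{\psi(j)}-\rho_j+\tau_{\psi(j)} .
\end{equation}
The same formula holds for $j=N$ up to the constant $\tau$. Since the lags with nonzero weight are bounded, $\sum_j|\rho_{\psi(j)}-\rho_j|\le2n+O(1)$.

Suppose that $\psi$ has $m$ cycles. The vector $\rho$ is determined by one coordinate in each cycle and by $N-m$ of these differences. The differences form a lattice point of an $\ell^1$ ball of radius $2n+O(1)$. Therefore
\[
 \limsup_{\ell\to\infty}\frac{\nu}{\ell^{N+1}}\le(1+s)^m\,\frac{(4s)^{N-m}}{(N-m)!}.
\]
The number of permutations with $m$ cycles is the coefficient of $x^m$ in $x(x+1)\cdots(x+N-1)$, which is at most $\binom NmN^{N-m}$. Moreover, $N^{N-m}/(N-m)!\le e^N$. Summing over $m$ gives $e^N(1+5s)^N$, and (ii) follows from \eqref{eq:wick}.
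\end{proof}

\begin{lemma}\label{lem:series}
There are numbers $v_{k,k'}(s)\in[0,(e(1+5s))^{k+k'}]$, for $k,k'\ge0$, which do not depend on the input or on $\tau$ and have the following property. Let
\[
 \varphi_s(\kappa,\kappa')=\sum_{k,k'\ge0}v_{k,k'}(s)\,(-\kappa)^k(-\kappa')^{k'} .
\]
Then $\ell^{-1}\tr(A_k(n)^\top A_{k'}(n)Q_\tau)$ converges in $L^2$ to a constant $\alpha_{k,k'}$, and
\begin{equation}\label{eq:resum}
 \sum_{k,k'\ge0}\alpha_{k,k'}(-z)^k(-z')^{k'}
 =\int e^{-\ii\tau\omega}\,\varphi_s\bigl(\kappa(z,\omega),\kappa(z',-\omega)\bigr)
\end{equation}
for all sufficiently small $z,z'\in\C$, with absolute convergence. Here $\kappa(z,\omega)$ is given by \eqref{eq:kappaz}.
\end{lemma}

\begin{proof}
For $k=k'=0$, the limit is $\mathbf 1_{\{\tau=0\}}$, and we set $v_{0,0}=1$. Let $N=k+k'\ge1$. The trace is the variable $U$ of Lemma~\ref{lem:count}, with
\[
 \mathcal T=\{t_1<\cdots<t_k,\quad t_{k+1}>\cdots>t_N\}.
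\]
Read cyclically, such a sequence rises to its maximum and falls to its minimum only once. Both parts of that lemma therefore apply. It remains to compute the limit of \eqref{eq:wick}.

\step{Limits of the counts}
The set $\mathcal T$ imposes an order between $t_j$ and $t_{j+1}$ at the positions $j\in\{1,\ldots,N-1\}\setminus\{k\}$. We call such a position a \emph{link} of $\pi$ if $\pi(j)=j+1$.

At a link, \eqref{eq:increment} reads $t_{j+1}-t_j=\tau_j$. The order constraint is then $\tau_j\ge1$ if $j<k$, and $\tau_j\le-1$ if $j>k$. At any other constrained position, $t_{j+1}-t_j$ is a nonconstant affine function of $\rho$. Each $t_j$ and each $i_j$ is also a nonconstant affine function of $(i_0,\rho)$, since $i_0$ has coefficient one. The constant terms of all these functions are independent of $\ell$.

Consequently, $\nu=0$ if a link has a lag of the wrong sign. Otherwise, convergence of Riemann sums gives $\nu/\ell^{N+1}\to\vol(\pi)$, where $\vol(\pi)$ is the volume of the following bounded polytope. It consists of the points $(i_0,\rho)\in\R^{N+1}$ for which \eqref{eq:recover}, with $\lambda_{\pi(j)}=\rho_j$, gives $0\le i_j\le1$, $0\le t_j\le s$, and the prescribed order at the constrained positions that are not links.

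Let $p$ and $p'$ be the numbers of links of $\pi$ before and after $k$. Summing over the lags by Fourier inversion gives
\begin{equation}\label{eq:alpha}
 \alpha_{k,k'}=\sum_\pi\vol(\pi)\int e^{-\ii\tau\omega}\,
 S_+(\omega)^p\,S_+(-\omega)^{p'}\,S(\omega)^{N-p-p'} .
\end{equation}
We define $v_{k,k'}(s)$ as the sum of $\vol(\pi)$ over the permutations without links. For binary white input and $\tau=0$, we have $S_+=0$ and $S=1$, so $\alpha_{k,k'}=v_{k,k'}(s)$. Lemma~\ref{lem:count}(ii) then gives the stated bound on $v_{k,k'}(s)$.

\step{Summation of the links}
Let $j$ be a link. In the polytope, $t_{j+1}=t_j$, and the coordinate $\rho_j$ occurs only in the constraint $0\le t_j-\rho_j\le1$. Integration over $\rho_j$ gives the factor one. What remains is the polytope of the permutation obtained by merging the positions $j$ and $j+1$ into one position, with left index $\lambda_j$ and right index $\rho_{j+1}$. This operation removes the link $j$ and neither creates nor removes any other link.

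Repeating it gives a volume-preserving bijection. A permutation $\pi$ corresponds to a permutation without links, together with the number of links absorbed at each of its positions. The number of these positions is $N-p-p'$. In the generating series of \eqref{eq:alpha}, a position of the increasing part therefore carries the weight
\[
 \sum_{m\ge0}(-z)^{m+1}S(\omega)S_+(\omega)^m=-\kappa(z,\omega),
\]
and a position of the decreasing part carries the weight $-\kappa(z',-\omega)$. Since $|S|,|S_+|\le\|r\|_1$ and the $v_{k,k'}(s)$ grow at most geometrically, all sums converge absolutely for small $z$ and $z'$. This proves \eqref{eq:resum}.
\end{proof}

\end{document}
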